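\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Classification of Fano manifolds containing\\ an arbitrary negative divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the pairs $(X,\Delta)$ where $X$ is a complex Fano manifold of dimension $n\geq 3$ and $\Delta$ is an effective divisor with ample conormal bundle. Nothing is assumed about the Picard number, the singularities or the multiplicities of $\Delta$. These pairs are given by exactly four constructions, the last of which exists only for $n\geq 5$.
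\end{abstract}

\section{Introduction}

A Fano manifold is a complex projective manifold $X$ with $-K_X$ ample. We say that a nonzero effective $\Q$-divisor $\Delta$ on $X$ is {\it negative} if $-\Delta$ is ample on the support of $\Delta$. For instance, if $X$ is the blow-up of a possibly singular variety along a zero-dimensional subscheme, the exceptional divisor is negative.

Fano manifolds of dimension $n\geq 3$ with a negative divisor $E\simeq\PP^{n-1}$ were classified by Bonavero, Campana and Wi\'sniewski \cite{BCW} when the normal bundle is $\OO(-1)$, and by Tsukioka \cite{T} in general. Liu \cite{Liu} extended this to rational homogeneous spaces $E$ of Picard number one. If $E$ is a negative prime divisor whose curves are all numerically proportional in $X$, then $\rho(X)\leq 3$ (\cite{T}, \cite{Ca}), and the case $\rho(X)=3$ was settled by Fujita \cite{Fu} and by Casagrande and Druel \cite{CD}. In this paper we remove every assumption on the divisor other than negativity.

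\begin{theo}\label{main}
Let $X$ be a complex projective manifold of dimension $n\geq 3$ and let $\Delta$ be a nonzero effective $\Q$-divisor with support $E$. Then $X$ is Fano and $\Delta$ is negative if and only if, after multiplying $\Delta$ by a positive rational number, the pair $(X,\Delta)$ is one of the following:%
\footnote{$\PP(\VV)$ is the bundle of rank one {\it quotients} of $\VV$ and $\xi$ is its tautological divisor. Line bundles are often written additively, and pull-backs from the base of a fibration are often omitted.}
\begin{enumerate}
\item $X=\PP(\OO_Y\oplus\OO_Y(-L))$, where $Y$ is a projective manifold on which $L$ and $-K_Y-L$ are ample, and $\Delta=E$ is the section with normal bundle $-L$.

\item There are a finite flat morphism $\tau:E\to Y$ of degree $2$ onto a projective manifold and a line bundle $L$ on $E$, with $L$ and $-K_E-L$ ample, such that $X$ is a smooth divisor in
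$$\PP(\OO_Y\oplus\tau_*\OO_E(-L))$$
which cuts out the naturally embedded $E$ on the subbundle $\PP(\tau_*\OO_E(-L))$; and $\Delta=E$.

\item $X$ is the blow-up of a projective manifold $Z$ along a nonempty smooth closed subset $W$ of pure codimension $2$, and $\Delta$ is the strict transform of an effective $\Q$-divisor $D$ such that:
\begin{enumerate}
\item $-(K_Z+D)$ is ample;
\item near $W$, the divisor $D$ is smooth, has coefficient $1$ and contains $W$;
\item on $\Supp D$, the $\Q$-divisors $W-D$ and $-K_Z-W$ are ample.
\end{enumerate}

\item $X$ is the double cover of
$$\PP(\OO_W\oplus\OO_W(M)\oplus\OO_W(4M))$$
branched along a smooth member of $|4\xi-4M|$, where $W$ is a projective manifold of dimension $n-2$ on which $M$ and $-K_W-3M$ are ample; and $\Delta=E$ is one of the two components of the inverse image of $\PP(\OO_W\oplus\OO_W(M))$.
\end{enumerate}
\end{theo}

As in \cite{Fu} and \cite{CD}, the classification is in terms of auxiliary varieties, which we do not enumerate. Tsukioka's examples belong to cases 1 and 3. Examples of case 2, with $E$ a quadric, appear in the corrected version of \cite{Liu}. Case 4 has no counterpart in these works. There $X$ is fibered over $W$ in del Pezzo surfaces of degree $2$, and it contains two negative divisors which are tangent along their whole intersection.

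\begin{cor}\label{nef}
Let $E$ be a reduced negative divisor on a Fano manifold $X$ of dimension $n\geq 3$. Then $-(K_X+E)$ is nef, except exactly in case 4. This case occurs in dimension $n$ if and only if $n\geq5$. For $n=5$ it consists of the single family with $(W,M)=(\PP^3,\OO(1))$.
\end{cor}

\begin{cor}\label{two}
Suppose that a Fano manifold $X$ of dimension $n\geq 3$ contains a negative divisor with disconnected support $E$. Then $X$ is a conic bundle $\{uv=cz^2\}$ in $\PP(\OO_Y\oplus\OO_Y(-L_1)\oplus\OO_Y(-L_2))$ with $L_1$, $L_2$ ample, and $E=\{z=0\}$ consists of two disjoint copies of the manifold $Y$.
\end{cor}

Following \cite{BCW} and \cite{T}, we start from a contraction on which $\Delta$ is positive. It is a conic bundle or a blow-up. For a conic bundle, a count of ramification bounds the degree of $E$ over the base. For a blow-up, the key point in \cite{T} and \cite{Liu} is that $E$ is transversal to the exceptional divisor. The proof there uses that $E$ is smooth of Picard number one, and the statement is false in general. The main part of this paper, Section \ref{tangent}, shows that it fails only in case 4.

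\section{Preliminary results}

From now on, except in Proposition \ref{converse}, $X$ is a Fano manifold of dimension $n\geq3$ and $\Delta$ is a negative divisor. We regard its support $E$ as a reduced divisor. A curve $C$ with $\Delta\cdot C\geq0$ is never contained in $E$. A {\it contraction} is a projective surjective morphism with connected fibers onto a normal variety. We use the following known facts.

\medskip

(A) (\cite{An}, \cite{Wi}, \cite[Theorem 4.1]{AW}.) Let $\psi$ be a nontrivial contraction of a smooth, not necessarily complete, variety. If $-K$ is $\psi$-ample and all fibers have dimension $\leq1$, then the target is smooth, and $\psi$ is either a flat conic bundle or a blow-up with smooth center of codimension $2$.

This applies to every nontrivial contraction of $X$ such that $\Delta$ is positive on the contracted curves. Indeed such a contraction is finite on $E$, while a fiber of dimension $\geq2$ would meet $E$ along a curve.

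\medskip

(B) (\cite{BCHM}, \cite[Proposition 1.11]{HK}.) $X$ is a Mori dream space. Its nef and effective cones are rational polyhedral, nef $\Q$-divisors are semiample, and section rings are finitely generated. For an effective $\Q$-divisor $D$, there is a $D$-minimal model program $X\dashrightarrow X_1$ such that the transform $D_1$ of $D$ is semiample. It preserves the sections of multiples of $D$. It only contracts {\it fixed components} of $D$, that is, divisors in its stable base locus. It factors as a small $\Q$-factorial modification followed by a morphism.

\medskip

(C) (\cite[Chapter II]{Ko}.) By a {\it line} we mean a rational curve $c\subset X$ with $-K_X\cdot c=1$. Lines form finitely many families. Each family is a $\PP^1$-bundle $q:U\to H$ over a normal projective variety of dimension $\geq n-2$, with an evaluation map $\mu:U\to X$ which is not dominant. We call $\mu(U)$ its {\it locus}. Over any curve of $H$, the map $\mu$ is generically finite.

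\medskip

The first lemma is a variant of an argument used in \cite{Fu}; see also \cite[Lemma 3.9]{CD}.

\begin{lem}\label{ruled}
Let $S$ be a $\PP^1$-bundle over a smooth projective curve and let $h:S\to X$ be a generically finite morphism such that $h^*\Delta$ is positive on the fibers. Then $h$ is finite, the set $h^{-1}(E)$ is a section, and it is the only curve of negative self-intersection on $S$.
\end{lem}

\begin{proof}
The divisor $h^*\Delta$ is effective and nonzero. If a component $C$ of it is contracted by $h$, then $C^2<0$ by the Hodge index theorem. Otherwise $h^*\Delta\cdot C<0$, and again $C^2<0$. But $S$ has at most one curve of negative self-intersection, and such a curve is a section. So $h^*\Delta$ is a positive multiple of this section $C$. Then $h^*\Delta\cdot C<0$, so $C$ is not contracted, and no other curve can be.
\end{proof}

Consequently, for a family of lines on which $\Delta$ is positive, $\mu$ is finite, the locus is a prime divisor, and {\it every member meets $E$ at exactly one point}. Here we use $n\geq3$, which gives $\dim H\geq 1$.

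\begin{lem}\label{bundle}
Let $p:F\to W$ be a $\PP^1$-bundle over a projective manifold, with a section $\sigma$ whose conormal bundle $M$ is ample. Put $\eta=\sigma+p^*M$. A $\Q$-divisor on $F$ which has degree $\alpha$ on the fibers and restricts to $N$ on $\sigma\simeq W$ is $\Q$-linearly equivalent to $\alpha\eta+p^*N$. It is nef if $\alpha\geq0$ and $N$ is nef. It is ample (resp.\ big) if $\alpha>0$ and $N$ is ample (resp.\ big).
\end{lem}

\begin{proof}
The divisor $\eta$ is trivial on $\sigma$, has degree $1$ on the fibers, and is positive on every curve not contained in $\sigma$. So it is nef and $p$-ample, and the assertions follow.
\end{proof}

\begin{lem}\label{conic}
Let $\varphi:X\to Y$ be a conic bundle with general fiber $\ell$, such that $\Delta$ is positive on the contracted curves. If $\varphi$ is smooth, then $E\cdot\ell=1$. If $\rho(X)-\rho(Y)=1$, then $E\cdot\ell\leq2$.
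\end{lem}

\begin{proof}
Let $\Gamma\subset Y$ be a general complete intersection curve. The surface $S=\varphi^{-1}(\Gamma)$ is smooth and $C=E|_S$ is reduced. If $S\to\Gamma$ is smooth, Lemma \ref{ruled} gives $E\cdot\ell=1$.

Suppose that $\rho(X)-\rho(Y)=1$ and that $S\to\Gamma$ has $\delta>0$ singular fibers. Each is a pair of lines, and all these lines are numerically equivalent in $X$. Let $m$ be their intersection number with $E$, so that $E\cdot\ell=2m$. The effective divisor $\Delta|_S$ is negative on each of its components. Hence their intersection matrix is negative definite, and $C^2<0$.

Put $K=K_{S/\Gamma}$, so that $K^2=-\delta$. The divisor $C+mK$ is orthogonal to all components of fibers, so $(C+mK)^2=0$. The discriminant of the finite map $C\to\Gamma$ therefore has degree
$$C\cdot(K+C)=\frac{m\delta}{2}+\Bigl(1-\frac1{2m}\Bigr)C^2<\frac{m\delta}2 .$$
On the other hand, $C$ meets each singular fiber in at most two points. So the discriminant vanishes there to order at least $2m-2$. We get $2m-2<m/2$, that is, $m=1$.
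\end{proof}

\begin{lem}\label{codim}
Let $X\dashrightarrow X_1$ be as in {\rm(B)}, and suppose that no contracted divisor is covered by lines. Then there is a closed subset $\Sigma\subset X_1$ of codimension $\geq3$ such that the inverse map $X_1\setminus\Sigma\to X$ is an open immersion.
\end{lem}

\begin{proof}
Factor the map as a small $\Q$-factorial modification $X\dashrightarrow X'$ followed by a morphism $\nu:X'\to X_1$. Let $a:\hat X\to X$, $b:\hat X\to X'$ be a common resolution, and put $\Theta=a^*K_X-b^*K_{X'}$. This divisor is exceptional and $-\Theta$ is $b$-nef. By the negativity lemma \cite[Lemma 3.39]{KM}, $\Theta$ is effective and its support is $b^{-1}(\Sigma')$ for a closed set $\Sigma'\subset X'$. Outside $\Sigma'$, the fibers of $b$ are contracted by $a$. So $X'\setminus\Sigma'\to X$ is a birational morphism which contracts no divisor. As $X$ is smooth, it is an open immersion.

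An exceptional divisor has discrepancy $\geq1$ over $X$. Hence it has discrepancy $\geq1$ over $X'$, and $>1$ if its center lies in $\Sigma'$. In particular $X'$ is terminal, so smooth in codimension $2$. Blowing up a component of $\Sigma'$ of codimension $2$ would give discrepancy $1$. Thus $\Sigma'$ has codimension $\geq3$.

Since $X_1$ is $\Q$-factorial, the exceptional locus of $\nu$ is a union of prime divisors. Suppose that one of them has image of codimension $2$. Near a general point of this image, the fibers of $\nu$ have dimension $\leq1$ and avoid $\Sigma'$. By (A), the divisor is covered by lines, contrary to the hypothesis. So we can take for $\Sigma$ the union of $\nu(\Sigma')$ and the image of the exceptional locus.
\end{proof}

\section{The non-transversal case}\label{tangent}

This section is devoted to the following proposition.

\begin{prop}\label{exotic}
Suppose that $X$ has an extremal ray, positive on $\Delta$, whose contraction is a blow-up with nontrivial fibers $f$ satisfying $m:=E\cdot f\geq2$. Then we are in case 4 of Theorem \ref{main}.
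\end{prop}

Let $F$ be the exceptional divisor and $p:F\to W$ its $\PP^1$-bundle structure. Each fiber meets $E$ at one point, so $\sigma=(E\cap F)_{\rm red}$ is a section of $p$, and $E|_F=m\sigma$. We identify $\sigma$ with $W$ and put
$$M=-\sigma|_\sigma,\qquad \Lambda=-F|_\sigma,\qquad \eta=\sigma+p^*M .$$
Since $\Delta|_F$ is a positive multiple of $\sigma$, the divisor $M$ is ample. We have $-F|_F\sim\eta+p^*\Lambda$.

\begin{lem}\label{big}
The divisor $\Lambda$ is big.
\end{lem}

\begin{proof}
Suppose not. Then
\begin{equation}\label{nosec}
H^0(W,a\Lambda-bM)=0\qquad\text{for all integers } a,b>0 .
\end{equation}
Starting from $(X,F,E,\sigma)$, we construct for every $j\geq0$ a manifold $X^j$, a smooth divisor $F_j$, a divisor $E_j$, and a divisor $\sigma_j\subset F_j$ mapping isomorphically onto $\sigma$, such that
$$E_j|_{F_j}=m\sigma_j,\qquad N^*_{F_j/X^j}|_{\sigma_j}=\Lambda,\qquad N^*_{\sigma_j/F_j}=M_j:=M-j\Lambda .$$

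Assume this is done for $j$. The conormal bundle $N^*$ of $\sigma_j$ in $X^j$ is an extension $0\to\Lambda\to N^*\to M_j\to0$. Let $k\leq m$ be the multiplicity of $E_j$ along $\sigma_j$. The leading term of the equation of $E_j$ is a nonzero section $s$ of $S^kN^*\otimes\OO(-mM_j)$. This bundle is filtered by the line bundles
$$i\Lambda-(m-k+i)M_j\qquad(0\leq i\leq k).$$
By (\ref{nosec}), those with $i\geq1$ have no sections. So $s$ has nonzero image in the quotient $i=0$, which corresponds to restriction to $F_j$. Hence $k=m$, and we may assume that this image is the constant $1$.

Differentiate $s$ a total of $m-1$ times in the direction of the subbundle $N_{\sigma_j/F_j}\subset N$, and divide by $m!$. We get a section $v$ of $N^*\otimes\OO(-M_j)$ lifting $1$. The section $s-v^m$ has zero image in the quotient $i=0$, so $s=v^m$.

Let $X^{j+1}$ be the blow-up of $\sigma_j$, with exceptional divisor $F_{j+1}$, and let $E_{j+1}$ be the strict transform of $E_j$. Then $E_{j+1}|_{F_{j+1}}=m\sigma_{j+1}$, where $\sigma_{j+1}$ is the section given by the line subbundle $\ker v\simeq-\Lambda$ of $N$. Along it, $F_{j+1}$ has conormal bundle $\Lambda$, and $N^*_{\sigma_{j+1}/F_{j+1}}=M_j-\Lambda$. This completes the induction.

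A general surface germ transversal to $\sigma$ now cuts $E$ in a reduced curve with infinitely many infinitely near points of multiplicity $m\geq2$. This is impossible.
\end{proof}

Thus $-F|_F$ is the sum of an ample $\Q$-divisor and the pull-back of an effective $\Q$-divisor of $W$. A prime divisor of $F$ either dominates $W$ or is a union of fibers. In both cases it contains a curve $C$ with $F\cdot C<0$ through its general point.

We call a prime divisor $G\subset X$ {\it admissible} if $-G|_\sigma$ is pseudo-effective.

\begin{lem}\label{adm}
{\rm(1)} Let $c$ be a line with $\Delta\cdot c>0$ which is not a fiber of $p$, and let $G$ be the locus of a family containing $c$. Then $G\cap F\subset\sigma$.

{\rm(2)} The divisor $F$, the components of $E$, and all prime divisors covered by lines are admissible.
\end{lem}

\begin{proof}
(1) We have $-K_X|_F\sim\eta+p^*A$ with $A$ ample, so a line in $F$ which is not in $\sigma$ is a fiber of $p$. If a member of the family lay in $F$, it would thus be a fiber. Then $F\cdot c=-1$, and $c$ would be a fiber too. So no member lies in $F$.

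Take a component of $G\cap F$ and a curve $C$ in it, through its general point, with $F\cdot C<0$. Lift $C$ to a curve in $U$. This lift is not a fiber of $q$, so it gives a curve $\tilde C$ in the ruled surface over the normalization of its image in $H$. The pull-back of $F$ to this surface is effective and negative on $\tilde C$, so $\tilde C^2<0$. By Lemma \ref{ruled}, $C\subset E$. Hence the component lies in $\sigma$.

(2) For $F$ this is Lemma \ref{big}. If $G\cap F\subset\sigma$, then $G|_F=j\sigma$ with $j\geq0$, and $-G|_\sigma=jM$. This covers the components of $E$. Let $G\neq F$ be the locus of a family of lines $c$, with $G\not\subset E$. If $\Delta\cdot c>0$, we apply (1). Otherwise $\Delta\cdot c=0$. Then no member lies in $E$, so none meets $E$, and $G\cap\sigma=\emptyset$.
\end{proof}

\begin{lem}\label{fib}
A dense open subset of $X$ has a smooth projective fibration in del Pezzo surfaces. Its general fiber $S$ meets every component of $E$, and $F\cap S$ is a nonempty union of fibers of $p$.
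\end{lem}

\begin{proof}
Among the effective $\Q$-divisors $D$ on $X$ whose class restricts to a big class on $\sigma$, choose one of minimal Iitaka dimension. Removing an admissible component from the fixed part of $D$ preserves both properties. So we may assume that no fixed component of $D$ is admissible.

Let $X\dashrightarrow X_1$ be a $D$-minimal model program and let $g:X_1\to T$ be the contraction defined by $D_1$. By Lemmas \ref{adm} and \ref{codim}, $F$ is not contracted, and $X_1\setminus\Sigma$ is an open subset of $X$ for some $\Sigma$ of codimension $\geq3$.

\medskip

{\sc Claim.} {\it Every admissible divisor $G$ dominates $T$.}

{\it Proof:} Let $t\geq 0$ be the largest number such that $D'=D-tG$ is pseudo-effective. By (B), $t$ is rational and $D'$ is $\Q$-linearly equivalent to an effective divisor. The quotients of sections of multiples of $D'$ form a subfield $k$ of $\C(T)$. Since $D'|_\sigma$ is big, the choice of $D$ shows that $\C(T)$ is algebraic over $k$. By the maximality of $t$, no nonzero section of a multiple of $D'$ vanishes along $G$. So the valuation ${\rm ord}_G$ is trivial on $k$, and therefore on $\C(T)$. This proves the claim.

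\medskip

In particular $\dim T\leq n-1$. Let $F_1$ be the normalization of the transform of $F$ in $X_1$. Outside a subset of codimension $\geq2$ it is an open subset of $F$. So sections of multiples of $D|_F$ extend to $F_1$, and
$$\kappa(D|_F)\leq\kappa(D_1|_{F_1})\leq\dim T .$$
Write $D|_F\sim_{\Q}\alpha\eta+p^*N$. Here $N$ is big, and $\alpha\geq0$ because $F$ is not a fixed component. By Lemma \ref{bundle}, either $\dim T=n-1$, or $\dim T=n-2$ and $\alpha=0$.

Suppose that $\dim T=n-1$. A general complete intersection curve $\Gamma\subset T$ avoids $g(\Sigma)$ and the singular locus of $T$. So $S=g^{-1}(\Gamma)$ is a smooth surface in $X$, and $-K_S$ is ample over $\Gamma$. A component of a singular fiber of $S\to\Gamma$ would be a line with normal bundle $\OO(-1)\oplus\OO^{n-2}$. Its deformations would cover a divisor not dominating $T$, against the Claim and Lemma \ref{adm}. Hence $S\to\Gamma$ is a $\PP^1$-bundle. Since $E$ dominates $T$, Lemma \ref{ruled} shows that $E\cap S$ is the only negative curve of $S$. But $F$ also dominates $T$ and $-F|_F$ is big. So $F\cap S$ contains a curve $C\not\subset\sigma$ with $F\cdot C<0$. This is a second negative curve, a contradiction.

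Therefore $\dim T=n-2$ and $\alpha=0$. A general fiber $S$ of $g$ avoids $\Sigma$, so it is a del Pezzo surface in $X$. By the Claim it meets $F$ and every component of $E$. The components of $F\cap S$ are curves through general points of $F$ on which $p^*N$ is trivial. As $N$ is big, they are fibers of $p$.
\end{proof}

\begin{lem}\label{dp}
We have $m=2$ and $K_S^2=2$, and $E$ is irreducible. The curves $e=E|_S$ and $f=F|_S$ are $(-1)$-curves meeting at a single point $x$, and $e+f\sim-K_S$.
\end{lem}

\begin{proof}
The divisors $E|_S$ and $F|_S$ are reduced, as $S$ is general. The intersection matrix of $E|_S$ is negative definite, so $E|_S$ is a disjoint union of $(-1)$-curves. Let $f\subset S$ be a fiber of $p$. It is a $(-1)$-curve and meets $E$ at a single point $x$. The component $e$ of $E|_S$ through $x$ has $e\cdot f=m$. The Hodge index theorem applied to $e+f$ gives
$$(2m-2)K_S^2\leq4 .$$

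Suppose that $K_S^2=1$. The classes of $(-1)$-curves are the $-K_S+\gamma$, where $\gamma$ is a root of the lattice $K_S^\perp$ of type $E_8$. The roots of $e$ and $f$ span a root system of type $A_2$ if $m=2$, and $A_1$ if $m=3$. Its orthogonal, of type $E_6$ or $E_7$, contains roots $\gamma,\gamma'$ with intersection number $-1$. They give two disjoint $(-1)$-curves $c,c'$, each meeting both $e$ and $f$ once. These are lines on which $\Delta$ is positive, and they are not fibers of $p$. By Lemma \ref{adm} (1), both pass through $\sigma\cap f=\{x\}$, a contradiction.

So $K_S^2=m=2$. The Hodge inequality is then an equality, which gives $e+f\sim-K_S$. Every other $(-1)$-curve has intersection number $1$ with $e+f$. Another component of $E|_S$ would therefore meet $f$ away from $x$, which is impossible. So $E|_S=e$, and $E$ is irreducible by Lemma \ref{fib}. Another component of $F|_S$ would have intersection number $2$ with $e$. So $F|_S=f$.
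\end{proof}

From now on we may take $\Delta=E$. We have $E|_\sigma=-2M$, $E\cdot e=-1$ and $F\cdot e=2$.

\begin{lem}\label{smooth}
The divisor $E$ is a $\PP^1$-bundle over $W$ with fiber $e$, and $\sigma$ is a section with conormal bundle $M$. Moreover $\Lambda\sim2M$, and $F$ is a negative divisor.
\end{lem}

\begin{proof}
Let $q:U\to H$ be the family of lines containing $e$. The normal bundle of $e$ in $X$ is $\OO(-1)\oplus\OO^{n-2}$, so the general members are the curves $E\cap S$. Since $E|_S$ is smooth, $E$ is smooth along $e$. Hence $\mu:U\to E$ is birational, and it is an isomorphism near a general fiber of $q$.

No member lies in $\sigma$, because $E\cdot e$ is odd and $E|_\sigma=-2M$. So $\mu^*F$ is finite over $H$. On a general fiber it is a double point, so $\mu^*F=2\tilde\sigma$ for a section $\tilde\sigma$ of $q$. The birational morphism $\tilde\sigma\to\sigma$ is finite. Indeed, a contracted curve $C$ would have negative self-intersection in the ruled surface over its normalization, whereas $2C^2=\mu^*F\cdot C=0$. Hence $H\simeq\tilde\sigma\simeq W$, and $U$ is smooth. Let $M'$ be the conormal bundle of $\tilde\sigma$ in $U$. Then $\Lambda\sim2M'$.

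Next we show that {\it every member meets the smooth locus of $E$}. Choose a $(-1)$-curve $c\subset S$ with $c\cdot e=1$, and let $G$ be the locus of its family. The members of that family have intersection number $1$ with $E$ and do not lie in $E$. So $E$ is smooth along $G\cap E$. There are only finitely many families of lines and $S$ is general, so $e\not\subset G$ and $G\cdot e>0$. Thus every member of the family of $e$ meets $G$, as required.

Consider the discrepancy divisor $R=K_U-\mu^*K_E$. It avoids a general fiber of $q$, so its components are unions of fibers. Their images meet the smooth locus of $E$, so $R$ is effective. By adjunction,
$$K_U|_{\tilde\sigma}\sim K_W+M',\qquad K_E|_\sigma\sim(K_W+M+\Lambda)-2M .$$
Hence $R|_{\tilde\sigma}\sim M-M'$ is effective. On the other hand, $E$ is smooth and tangent to $F$ at $x$. So the differential of its equation along $\sigma$ is a nonzero map $2M\to\Lambda$, and $2(M'-M)$ is effective. It follows that $M'\sim M$ and $\Lambda\sim2M$.

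By Lemma \ref{bundle}, $-F|_F$ and $-\mu^*E$ are ample. In particular $\mu$ is finite. A prime divisor of $U$ meets a general fiber or contains a fiber, so its image meets the smooth locus of $E$. Thus the hypersurface $E$ is smooth in codimension $1$, hence normal, and $\mu$ is an isomorphism.
\end{proof}

\begin{lem}\label{J}
The divisor $J=-K_X-E-F$ is nef.
\end{lem}

\begin{proof}
We have $J\cdot e=J\cdot f=0$, and $J|_\sigma\sim-K_X|_\sigma+4M$ is ample. By Lemma \ref{bundle}, $J$ is nef on $E$ and on $F$. Suppose that $J\cdot R<0$ for an extremal ray $R$. No curve of $R$ lies in $E\cup F$, and one of the negative divisors $E$, $F$ is positive on $R$. So (A) applies to the contraction $\varphi$ of $R$.

Suppose that $\varphi$ is a conic bundle. Then $(E+F)\cdot\ell\geq3$ on a fiber $\ell$, so both $E$ and $F$ are positive on $R$ by Lemma \ref{conic}. For suitable $a,b>0$, the divisor $aE-bF$ is a pull-back from the base. On the inverse image of a general complete intersection curve its square is therefore zero. But on that surface $E^2<0$, $F^2<0$ and $E\cdot F\geq0$, a contradiction.

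So $\varphi$ is a blow-up. Let $G$ be its exceptional divisor and $c$ a nontrivial fiber, so that $(E+F)\cdot c\geq2$. Suppose that $F\cdot c=0$. Then $G\cap F=\emptyset$, and $G|_E$ is nef by Lemma \ref{bundle}. But $E\cdot c\geq2$, so Lemma \ref{big} applied to the ray $R$ shows that $-G$ is big on $G\cap E$, a contradiction. The same argument with $E$ and $F$ exchanged excludes $E\cdot c=0$.

Hence $G\cap F=\sigma$ by Lemma \ref{adm} (1), and $-G|_\sigma$ is a positive multiple of $M$. The set $G\cap E$ is a section of the $\PP^1$-bundle $G$ with ample conormal bundle. It contains $\sigma$, so it equals $\sigma$. By Lemma \ref{bundle}, $G$ is negative. A component of $G\cap S$ through $x$ is then a $(-1)$-curve different from $e$ and $f$. Its intersection number with $e+f\sim-K_S$ is at least $2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
Let $g$ be the contraction defined by $J$. It contracts the surfaces $S$ and is finite on $\sigma$, so its general fiber is $S$. As $S\cap\sigma=\{x\}$, it maps $\sigma$ isomorphically onto the base. We thus have a morphism $g:X\to W$ extending the $\PP^1$-bundle structures of $E$ and $F$. By the contraction theorem $J$ is the pull-back of a line bundle. Restricting to $\sigma$ we find
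\begin{equation}\label{can}
-K_X|_\sigma\sim-K_W-3M,\qquad -K_X\sim E+F+g^*(-K_W+M).
\end{equation}
In particular $-K_W-3M$ is ample, and $W$ is Fano.

The divisor $E+F$ is $g$-ample and cuts each fiber $X_w$ in a curve $e_w\cup f_w$. So all fibers have dimension $2$, and $g$ is flat with Gorenstein fibers. The curves $e_w$ and $f_w$ are smooth Cartier divisors of $X_w$. Hence $X_w$ is smooth along an ample divisor. It has isolated singularities, so it is normal.

By \cite[Theorem 4.4]{HW}, a normal Gorenstein surface with $-K$ ample and $K^2=2$ is a quartic in $\PP(1,1,1,2)$. Thus $H^1(X_w,-K_{X_w})=0$, and $|-K_{X_w}|$ defines a double cover of $\PP^2$. It follows that $\VV=g_*\OO_X(E+F+4M)$ is a vector bundle of rank $3$, and we get a finite morphism $h:X\to\PP(\VV)$ of degree $2$. Its branch divisor $B$ is smooth because $X$ is.

We have $(E+F+4M)|_F\sim\eta$. In each fiber, $e_w+f_w$ is the inverse image of a line of $\PP^2$, onto which $f_w$ maps isomorphically. Restriction to $F$, and then to $\sigma$, gives exact sequences
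$$0\to\OO_W(4M)\to\VV\to p_*\OO_F(\eta)\to0,$$
$$0\to\OO_W(M)\to p_*\OO_F(\eta)\to\OO_W\to0 .$$
They split, since $H^1(W,kM)=0$ for $k>0$ by Kodaira vanishing. So $\VV\simeq\OO_W\oplus\OO_W(M)\oplus\OO_W(4M)$, and $E+F$ is the inverse image of $\PP(\OO_W\oplus\OO_W(M))$.

Finally $-K_{\PP(\VV)}\sim3\xi-5M-K_W$, while $-K_X\sim h^*(\xi-3M-K_W)$ by (\ref{can}). The ramification formula gives $B\sim4\xi-4M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first describe the conic bundles on which $E$ has degree $2$. The theorem is then the union of Propositions \ref{direct} and \ref{converse}.

\begin{prop}\label{split}
Suppose that $\Delta=E$ and that $\psi:X\to Y$ is a conic bundle such that $K_X+E$ is a pull-back from $Y$. Then we are in case 2 of Theorem \ref{main}. More precisely, with $E=\{z=0\}$, the equation of $X$ in a split $\PP^2$-bundle over $Y$ is either $uv=cz^2$, or
$$a_1u^2+a_2v^2+z(b_1u+b_2v+cz)=0$$
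where $a_1$ and $a_2$ have no common zero.
\end{prop}

\begin{proof}
The map $\tau=\psi|_E$ is finite of degree $2$, and it is flat since $E$ is Cohen--Macaulay. The line bundles $L=-E|_E$ and $-K_E-L=-K_X|_E$ are ample. Put $\VV=\psi_*\OO_X(E)$ and $\WW=\tau_*\OO_E(-L)$. There is an exact sequence
\begin{equation}\label{ext}
0\to\OO_Y\xrightarrow{\ z\ }\VV\to\WW\to0 .
\end{equation}
The manifold $X$ is defined in $\PP(\VV)$ by a quadratic form $Q$ on $\VV^*$, with values in a line bundle, and $E=X\cap\PP(\WW)$. We must split (\ref{ext}). Let $B$ be the branch divisor of $\tau$ and $\iota$ the covering involution.

If $B=\emptyset$, then $Q$ is nondegenerate on $\WW^*$, and the orthogonal complement gives a splitting. The manifold $Y$ is rationally connected, hence simply connected. So $E=Y\sqcup Y$, and we get the first equation. Assume now that $B\neq\emptyset$, so that $E$ is connected.

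\medskip

{\sc Claim.} {\it $\iota^*L\simeq L$.}

{\it Proof:} Let $A$ be the norm of $L$. It is ample on $Y$, since $\tau^*A\sim L+\iota^*L$. The big divisor $\Xi=2E+\psi^*A$ satisfies $\Xi|_E\sim\iota^*L-L$. Put $G=\psi^*B$. The set $E\cap G$ is fixed pointwise by $\iota$, so $\Xi$ is numerically trivial on it.

Run a $\Xi$-minimal model program with scaling of $-K_X$. Each of its rays $R_i$, on the model $X_i$, is $K$-negative. We show by induction that each step is an isomorphism near the transform $G_i$ of $G$. If not, a curve $C$ of $R_i$ meets $G_i$, at a point where $X_i$ and $X$ are isomorphic. Moving $A$ away from this point, we see from $\Xi_i\cdot C<0$ that $C$ lies in the transform $E_i$ of $E$. Hence $C\not\subset G_i$, and $G_i\cdot R_i>0$. So every curve of $R_i$ meets $G_i$, lies in $E_i$ and does not lie in $G_i$. In particular the contraction of $R_i$ has fibers of dimension $\leq1$.

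We now argue as in \cite[Lemmas 3.8 and 3.9]{Ca}. For a birational $K$-negative extremal contraction of a terminal variety with fibers of dimension $\leq 1$, a contracted curve through a Gorenstein point has anticanonical degree $\leq1$ (\cite[Lemma 1.1]{Is}). On the other hand, along a $K$-negative program the anticanonical degree of the strict transform of a curve increases strictly if the curve meets the modified locus. As $X$ is Fano, all curves of $R_i$ must lie in the open set where $X_i$ is isomorphic to $X$. By (A), the contraction is a blow-up, and its exceptional divisor is a component of $E$. A general nontrivial fiber $e$ has $E\cdot e\geq-1$, so $L\cdot e=1\leq\iota^*L\cdot e$. This gives $\Xi\cdot e\geq0$, a contradiction.

Since $\Xi$ becomes semiample at the end of the program, a multiple of $\Xi$ has a section which is nonzero at some point of $E\cap G$. Let $s$ be its restriction to $E$. Then $s\cdot\iota^*s$ is a nonzero constant, so $\Xi|_E$ is torsion. Hence $\Xi$ is nef on $X$. By the base point free theorem, $k\Xi$ is globally generated for all large $k$. So $k\Xi|_E$ is trivial for all large $k$, and $\Xi|_E$ is trivial. This proves the claim.

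\medskip

We can therefore lift $\iota$ to an involution of $L$. It decomposes $\WW$ into two eigenbundles $\OO_Y(-L_1)\oplus\OO_Y(-L_2)$, with coordinates $u,v$. Over $Y\setminus B$, the two points of $E$ are of the form $[u:v]$ and $[u:-v]$. So $Q|_{\WW^*}=a_1u^2+a_2v^2$. The divisors $B_i=\{a_i=0\}$ are disjoint because $\tau$ is finite, and $B=B_1+B_2$. We have $B_1-B_2\sim2L_2-2L_1$, and computing $\det\WW$ gives $L_1+L_2\equiv A+\frac12B$. Hence
$$L_1\equiv\tfrac12(A+B_2),\qquad L_2\equiv\tfrac12(A+B_1).$$

Let $\varepsilon_i\in H^1(Y,L_i)$ be the components of the class of (\ref{ext}). On $Y\setminus B_1$, the linear form $\frac1{2a_1}\,\partial Q/\partial u$ is a canonical lift of $u$ to $\VV$. Cover $Y$ by $Y\setminus B_1$ and by affine open sets disjoint from $B_2$. Then $\varepsilon_1$ is represented by a cocycle for this covering, whose overlaps avoid $B_2$. So $\psi^*\varepsilon_1$ comes from $H^1(X,\psi^*L_1\otimes\mathcal J)$, where $\mathcal J$ is the multiplier ideal of $\frac12\psi^*B_2$. This group is zero by Nadel vanishing \cite[Theorem 9.4.8]{La}, because
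$$\psi^*L_1-K_X-\tfrac12\psi^*B_2\equiv-K_X+\tfrac12\psi^*A$$
is ample. As $\psi^*$ is injective on $H^1$, we get $\varepsilon_1=0$. Likewise $\varepsilon_2=0$.
\end{proof}

\begin{prop}\label{direct}
If $X$ is Fano and $\Delta$ is negative, we are in one of the cases of Theorem \ref{main}.
\end{prop}

\begin{proof}
Rescale $\Delta$ so that $-K_X-\Delta$ is nef but not ample, and let $\psi$ be the contraction it defines. Every contracted curve $C$ has $\Delta\cdot C=-K_X\cdot C>0$. So $\psi$ is finite on $E$, and (A) applies.

Suppose that $K_X+E$ is positive on an extremal ray contracted by $\psi$. By Lemma \ref{conic}, the contraction of this ray is not a conic bundle. So Proposition \ref{exotic} applies and we get case 4.

Otherwise $E\cdot C\leq-K_X\cdot C$ for every contracted curve $C$. A contracted line $c$ then has $E\cdot c=\Delta\cdot c=1$. Thus it meets $E$ transversally at one smooth point, where $\Delta$ has coefficient $1$.

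\medskip

{\it The case where $\psi:X\to Z$ is a blow-up.} Let $W$ be the center, $F$ the exceptional divisor, and $D=\psi_*\Delta$. The nonempty fibers of the finite map $E\to Z$ are reduced points, so $E\simeq\Supp D$. This gives condition (b), and
\begin{equation}\label{blow}
\begin{gathered}
\psi^*D=\Delta+F,\qquad \psi^*(K_Z+D)=K_X+\Delta,\\
-\Delta|_E=W-D,\qquad -K_X|_E=-K_Z-W .
\end{gathered}
\end{equation}
Conditions (a) and (c) follow, and we get case 3.

\medskip

{\it The case where $\psi:X\to Y$ is a smooth conic bundle.} By Lemma \ref{conic}, the finite map $E\to Y$ has degree $1$, so $E$ is a section. Put $L=-E|_E$. Then $L$ and $-K_Y-L=-K_X|_E$ are ample. The bundle $\psi_*\OO_X(E)$ is an extension of $\OO_Y(-L)$ by $\OO_Y$, which splits by Kodaira vanishing. We get case 1.

\medskip

{\it The case where $\psi:X\to Y$ is a conic bundle with singular fibers.} Each component of $E$ maps onto $Y$, so it meets a contracted line. Hence $\Delta=E$, and Proposition \ref{split} gives case 2.
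\end{proof}

\begin{prop}\label{converse}
In each case of Theorem \ref{main}, $X$ is Fano and $\Delta$ is negative.
\end{prop}

\begin{proof}
In cases 1, 2 and 3, let $\psi$ be the morphism to $Y$ or $Z$. The divisors $-\Delta|_E$ and $-K_X|_E$ are ample, by adjunction in cases 1 and 2 and by (\ref{blow}) in case 3. Moreover
\begin{equation}\label{dec}
-K_X\sim_{\Q}t\Delta+\psi^*A\qquad\text{with $A$ ample.}
\end{equation}
In case 1 we have $t=2$ and $A=-K_Y+L$. In case 2 we have $t=1$, because $K_X+E$ is a pull-back by adjunction in the $\PP^2$-bundle, and $\tau^*A=-K_E$. In case 3 we have $t=1$ and $A=-(K_Z+D)$.

Let $\epsilon>0$ be small. Then $\epsilon\Delta+\psi^*A$ is ample, since $\Delta$ is $\psi$-ample. Also $(t+\epsilon)\Delta+\psi^*A$ is nef, since it is ample on $E$ and nonnegative on all other curves. So $-K_X$, which lies between them, is ample.

In case 4, let $h$ be the double cover and $B$ its branch divisor. The divisor $\xi$ is nef and relatively ample, so
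$$-K_X\sim h^*\bigl(\xi+(-K_W-3M)\bigr)$$
is ample. Let $x$, $y$, $z$ be the tautological sections of $\xi$, $\xi-M$, $\xi-4M$, and put $\Pi=\{z=0\}=\PP(\OO_W\oplus\OO_W(M))$. The smooth divisor $B$ does not contain $\Pi$, since the residual member of $|3\xi|$ would meet $\Pi$. The space $H^0(\Pi,4\xi-4M)$ is spanned by $y^4$. So $h^{-1}(\Pi)$ has an equation $w^2=y^4$. It is the union of two copies $E$, $F$ of $\Pi$, and $F|_E=\{y^2=0\}$. Hence
$$-E|_E\sim2(\xi-M)-(\xi-4M)=\xi+2M,$$
which is ample.
\end{proof}

\section{Comments on the four cases}

\begin{proof}[Proof of Corollary \ref{nef}]
In cases 1, 2 and 3 the normalized divisor $\Delta$ equals $E$, and $t\geq1$ in (\ref{dec}). So $-(K_X+E)$ is nef. In case 4, a fiber $f$ of $F\to W$ has $-K_X\cdot f=1$ and $E\cdot f=2$, so it is not nef.

In case 4 the manifold $W$ is Fano, and $-K_W\cdot C\geq4$ for every curve $C$. A Fano manifold of dimension $d$ contains a rational curve of anticanonical degree $\leq d$, unless it is $\PP^d$ (\cite{CMS}). So $\dim W\geq3$, with equality only if $(W,M)=(\PP^3,\OO(1))$.

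Conversely, take $(W,M)=(\PP^{n-2},\OO(1))$ with $n\geq5$. The system $|4\xi-4M|$ contains $\{y^4=0\}$ and $\Pi+|3\xi|$, so its base locus lies in $\{y=z=0\}$. A member whose equation involves $x^3z$ is smooth along that locus. By Bertini's theorem, a general member is smooth.
\end{proof}

The four cases are mutually exclusive. Indeed, Corollary \ref{nef} singles out case 4. In the other cases, (\ref{dec}) shows that $\psi$ is determined by the pair $(X,\Delta)$. It is birational in case 3, and $E$ has degree $1$, resp.\ $2$, over the base in case 1, resp.\ 2.

\begin{proof}[Proof of Corollary \ref{two}]
Write the negative divisor as $\Delta_1+\Delta_2$, with disjoint nonempty supports. Then $\Delta=t_1\Delta_1+t_2\Delta_2$ is negative for all rational $t_1,t_2>0$. By (B), we can choose them so that $-K_X-\Delta$ is nef and ceases to be nef if either $t_i$ is increased. Apply the proof of Proposition \ref{direct} to $\Delta$. Cases 1 and 4 are excluded, since $E$ is irreducible there.

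Suppose that we are in case 3. The center $W$ meets the image of each $\Delta_i$, for otherwise $\Delta_i$ would be a pull-back and $t_i$ could be increased. These two images are disjoint, and each contains a component of $D$ with coefficient $1$. So the multiplier ideal $\mathcal J(D)$ has disconnected zero set. This is impossible, because $H^1(Z,\mathcal J(D))=0$ by (a) and Nadel vanishing.

So we are in case 2. As $E$ is disconnected, the branch divisor is empty, and Proposition \ref{split} gives the equation $uv=cz^2$.
\end{proof}

Finally, multiplicities cannot be dispensed with in case 3. Blow up a point of $\PP^n$, and then a hyperplane of the exceptional divisor. The result is one of the Fano manifolds of \cite{T}. Let $E_1$ be the strict transform of the first exceptional divisor and $E_2$ the second one. By Lemma \ref{bundle}, $aE_1+E_2$ is negative exactly when $\frac12<a<1$. So $E_1+E_2$ supports a negative divisor without being negative itself.

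\end{document}
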